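\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Iso}{\underline{Iso}}

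\begin{document}

\title{A short proof of the Northcott property for wild DM stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the Northcott property for the
heights that Darda and Yasuda defined on DM stacks of positive
characteristic. We show directly that two rational points with the same
image in the coarse moduli space become isomorphic over an extension of
bounded degree, whose different is controlled by their heights. This
replaces the rigidifications and gerbes of the original proof with
Nakayama's lemma. The argument applies to stacks with arbitrary
singularities, and it bounds the number of points of height at most $B$
by a polynomial in $B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the heights introduced by Darda and Yasuda in
\cite{DY2}. Let $\cX$ be a DM stack over a finite field $k$ and let $F$ be
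a global field over $k$. The stack may be wild, so the characteristic may
divide the orders of its stabilizers. Darda and Yasuda attach a height
$H_{\cL,c}$ on $F$-points to a line bundle $\cL$ and a function $c$ on
twisted arcs, and they conjecture the order of growth of the number of
points of bounded height. The general theorem underlying their conjecture
\cite[Theorem 5.2]{DY2} says that this number is finite. Our goal is a
simpler proof of that theorem, which we obtain in the following stronger
form.

\begin{thm}[Theorem \ref{thm:main}]
Let $\cX$ be a separated DM stack of finite type over $k$ with a projective
coarse moduli space $X$. Let $\cL$ be a line bundle on $\cX$ coming from an
ample $\QQ$-line bundle on $X$, and let $c$ be strongly positive. Then, for
each real number $B$, only finitely many isomorphism classes of $F$-points
$x$ satisfy $H_{\cL,c}(x)\le B$. Their number is $O(B^{\beta})$ as
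$B\to\infty$, for an explicit constant $\beta$.
\end{thm}

The theorem of Darda--Yasuda is the finiteness assertion, for stacks which
are in addition normal, geometrically irreducible and $\QQ$-Gorenstein.

As in \cite{DY2}, we apply Northcott's theorem on $X$ and then treat the
points over a given point of $X(F)$ by Hermite's theorem. The work lies in
the reduction to Hermite's theorem. In \cite[Sections 5.2--5.4]{DY2}, one
pulls $\cX$ back to a curve, normalizes and rigidifies the result, and
neutralizes a gerbe in order to turn points into torsors. These torsors are
compared with twisted arcs through a second gerbe over a local atlas and a
diagram chase. A lemma from \cite{DY1} then bounds the number of torsor
structures on a scheme. We need none of these steps. We attach a number
$\delta(x)$ to each point $x$, and prove that two points $x,y$ over the
same point of $X$ become isomorphic over an extension $E/F$ of bounded
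degree with
\begin{equation}\label{eq:intro}
\frac{\deg\Diff(E/F)}{[E:F]}\le\delta(x)+\delta(y).
\end{equation}
The reason is that the diagonal of $\cX$ is finite and unramified. A direct
count of descent data finishes the proof.

Several ingredients come from earlier work. Schemes of isomorphisms between
two points are used for the Northcott property over number fields in
\cite[Section 4]{DY1}, see especially Lemma 4.6 there, and for integral
points in the twisting lemma of Javanpeykar--Loughran \cite{JL}. These are
the closest predecessors of our argument. In characteristic zero it is
enough to know where an extension of bounded degree ramifies. In
characteristic $p$ it is not, as Artin--Schreier extensions show, and
\eqref{eq:intro} supplies the missing bound on the depth of ramification.
The number $\delta(x)$ is a function field analogue of the discriminant
term of Abramovich--V\'arilly-Alvarado \cite[Section 2.2]{AV}. Over number
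fields, the Northcott property for an ample height plus that term is stated
by Ascher--Javanpeykar \cite{AJ}. Over function fields,
Bejleri--Park--Satriano \cite{BPS} obtain a Northcott property for
cyclotomic stacks, which are tame, by constructing moduli spaces. For
general wild stacks, the only earlier proof we know is the one in
\cite{DY2}.

From \cite{DY2} we take only the definition of the height. The classical
theorems of Northcott and Hermite are used there without proof. To keep the
paper self-contained, we derive both from the Riemann--Roch theorem in an
appendix. We make no attempt to optimize $\beta$, and we do not address the
conjectured order of growth.

\subsection*{Notation}

The field $k$ has $q$ elements and characteristic $p$. We write $F=k(C)$,
where $C$ is a smooth, projective, geometrically irreducible curve of genus
$g$. Degrees of places, divisors and line bundles are always taken over
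$k$. For a place $v$ of $F$, we put $q_v:=q^{\deg v}$ and let
$K_v\cong\overline{k}((t))$ be the completed maximal unramified extension
of $F_v$. Throughout, $\cX$ is a separated DM stack of finite type over
$k$, and $\pi\colon\cX\to X$ is its coarse moduli space, assumed
projective. The set of $F$-points of $\cX$ modulo isomorphism is written
$\cX\langle F\rangle$.

\section{Heights and differents}

\subsection{The heights of Darda and Yasuda}\label{subsec:heights}

A point $z\in\PP^N(F)$ extends to a morphism $z\colon C\to\PP^N_k$, and we
put $h(z):=\deg z^*\cO(1)\ge0$. Let $\cL$ be a line bundle on $\cX$ coming
from an ample $\QQ$-line bundle on $X$. We fix an integer $r>0$ and a
closed immersion $X\subset\PP^N_k$ with
$\cL^{\otimes r}\cong\pi^*\cO_X(1)$. The usual height $H_\cL$ then satisfies
\[
\log_q H_\cL(x)=h(\pi(x))/r+O(1).
\]

Let $x\in\cX(F)$ and let $v$ be a place. The \emph{twisted arc} of $x$ at
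$v$ is the representable morphism
\[
\widetilde{x}_v\colon[\Spec\cO_{L_{x,v}}/\Gal(L_{x,v}/K_v)]\to\cX
\]
extending $x_{K_v}$, where $L_{x,v}/K_v$ is a finite Galois extension. We
denote the discriminant exponent of this extension by $\bd(L_{x,v}/K_v)$.

\begin{defn}[{\cite[Sections 4 and 5.1]{DY2}}]
For a real-valued function $c$ on equivalence classes of twisted arcs, put
\[
H_{\cL,c}(x):=H_\cL(x)\prod_v q_v^{c(\widetilde{x}_v)}.
\]
The function $c$ is \emph{strongly positive} if, for some $\epsilon>0$, its
value at every twisted arc is at least $\epsilon$ times the discriminant
exponent of the corresponding Galois extension.
\end{defn}

The \emph{raising functions} of \cite{DY2} satisfy further conditions,
which we do not need.

\subsection{Differents of field extensions}

Let $K=K_v$, and let $\ord$ be the valuation of $K^{\sep}$ with
$\ord(K^*)=\ZZ$. For finite extensions $K\subset L\subset M$ in $K^{\sep}$,
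let $\delta(M/L)\ge0$ be the value of $\ord$ at a generator of the
different of $M/L$. We use the following facts from
\cite[Chapter III, \S\S3, 4 and 6]{Serre}:
\begin{enumerate}
\item $\bd(L/K)=[L:K]\,\delta(L/K)$.
\item $\delta(M/K)=\delta(M/L)+\delta(L/K)$.
\item If $M=L(\theta)$, where $\theta\in\cO_M$ has minimal polynomial
$\varphi$ over $L$, then $\delta(M/L)\le\ord\varphi'(\theta)$. Equality
holds if $\cO_M=\cO_L[\theta]$, and such a $\theta$ exists.
\end{enumerate}
They have the following well-known consequence.

\begin{lem}\label{lem:compositum}
For finite extensions $L,L'$ of $K$ in $K^{\sep}$, we have
\[
\delta(LL'/K)\le\delta(L/K)+\delta(L'/K).
\]
\end{lem}

\begin{proof}
Write $\cO_L=\cO_K[\theta]$. Let $\varphi$ and $\psi$ be the minimal
polynomials of $\theta$ over $K$ and $L'$. Since $\psi$ divides $\varphi$
over $\cO_{L'}$,
\[
\delta(LL'/L')\le\ord\psi'(\theta)\le\ord\varphi'(\theta)=\delta(L/K).
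\]
Now add $\delta(L'/K)$ to both sides.
\end{proof}

For a finite separable extension $E/F$ with different divisor
$\Diff(E/F)=\sum_w d_w w$, we put
\[
\delta(E/F):=\frac{\deg\Diff(E/F)}{[E:F]}.
\]
A place $w$ of $E$ over $v$, with ramification index $e_w$, is induced by an
$F$-embedding $\iota\colon E\to K_v^{\sep}$. The different commutes with
completion and with unramified base change, so
\begin{equation}\label{eq:local}
d_w=e_w\,\delta(K_v\,\iota(E)/K_v).
\end{equation}

\subsection{Differents of rational points}

\begin{defn}
A point $x\in\cX(F)$ is \emph{integral over} a finite extension
$L\subset K_v^{\sep}$ of $K_v$ if $x_L$ extends to an $\cO_L$-point of
$\cX$. We define elements of $[0,\infty]$ by
\[
\delta_v(x):=\inf\{\delta(L/K_v)\mid x\text{ is integral over }L\},
\qquad
\delta(x):=\sum_v\delta_v(x)\deg v.
\]
\end{defn}

Composing $\widetilde{x}_v$ with the quotient map from
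$\Spec\cO_{L_{x,v}}$, we see that $x$ is integral over $L_{x,v}$. Hence
$\delta_v(x)\le\delta(L_{x,v}/K_v)\le\bd(L_{x,v}/K_v)$. If $c$ is strongly
positive with constant $\epsilon$, it follows that
\begin{equation}\label{eq:height}
\log_q H_{\cL,c}(x)\ge h(\pi(x))/r+\epsilon\,\delta(x)-O(1).
\end{equation}
This is the only property of the height that we use.

\section{The Northcott property}

\subsection{Statement}

Since $\cX$ is separated and DM, its diagonal is proper and unramified,
hence finite. Thus, for any $k$-scheme $S$ and any $x,y\in\cX(S)$, the
scheme of isomorphisms $\Iso(x,y)$ is finite and unramified over $S$. As
$\cX\times_k\cX$ is quasi-compact, the fibers of the diagonal have bounded
degree. We fix an integer $n\ge1$ bounding these degrees. Equivalently, $n$
bounds the orders of the geometric stabilizers of $\cX$.

\begin{thm}\label{thm:main}
Let $\cL$, $r$ and $N$ be as in Section \ref{subsec:heights}.
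\begin{enumerate}
\item Uniformly for real numbers $a,b\ge0$, we have
\[
\#\{x\in\cX\langle F\rangle\mid h(\pi(x))\le a,\ \delta(x)\le b\}
=O\bigl(q^{(N+1)a+2n^3b}\bigr).
\]
\item If $c$ is strongly positive with constant $\epsilon$, then
\[
\{x\in\cX\langle F\rangle\mid H_{\cL,c}(x)\le B\}
\]
is finite for every real number $B$. For $B\ge1$, it has $O(B^\beta)$
elements, where $\beta=r(N+1)+2n^3/\epsilon$.
\end{enumerate}
\end{thm}

\subsection{Comparing two points over the same coarse point}

\begin{prop}\label{prop:key}
Let $x,y\in\cX(F)$ with $\pi(x)=\pi(y)$. Then there is a finite extension
$E\subset F^{\sep}$ of $F$ such that
\[
x_E\cong y_E,\qquad [E:F]\le n,\qquad \delta(E/F)\le\delta(x)+\delta(y).
\]
\end{prop}

\begin{proof}
By the definition of a coarse moduli space, $x$ and $y$ are isomorphic over
$\overline{F}$. So $\Iso(x,y)$ is a non-empty finite unramified $F$-scheme
of degree at most $n$. Let $\Spec E$ be one of its connected components.
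Then $E/F$ is a separable field extension of degree at most $n$, and
$x_E\cong y_E$.

Fix a place $v$. Suppose that $x$ and $y$ are integral over $L$ and $L'$
respectively, and put $M:=LL'$. Then $x_M$ and $y_M$ extend to points
$\xi,\eta\in\cX(\cO_M)$, and $\Iso(\xi,\eta)=\Spec A$ for a finite
unramified $\cO_M$-algebra $A$. Since $\cO_M$ is complete, $A$ is a product
of local rings $A_i$. Each $A_i/\mathfrak{m}_MA_i$ is local, finite and
unramified over $\cO_M/\mathfrak{m}_M=\overline{k}$, so it equals
$\overline{k}$. By Nakayama's lemma, $A_i$ is a quotient of $\cO_M$.
Therefore $\Iso(x,y)_M=\Spec(A\otimes_{\cO_M}M)$ is a disjoint union of
copies of $\Spec M$. In particular, every $F$-embedding $E\to K_v^{\sep}$
has image in $M$.

By \eqref{eq:local} and Lemma \ref{lem:compositum}, every place $w$ of $E$
over $v$ satisfies
\[
d_w/e_w\le\delta(M/K_v)\le\delta(L/K_v)+\delta(L'/K_v).
\]
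Taking infima over $L$ and $L'$ gives
$d_w\le e_w(\delta_v(x)+\delta_v(y))$. We multiply by $\deg w$ and sum over
all $w$. Since $\sum_{w\mid v}e_w\deg w=[E:F]\deg v$, the result is the
desired inequality.
\end{proof}

\begin{lem}\label{lem:descent}
Let $x\in\cX(F)$ and let $E/F$ be a separable extension of degree at most
$n$. Then at most $n^n$ elements $y\in\cX\langle F\rangle$ satisfy
$y_E\cong x_E$.
\end{lem}

\begin{proof}
Choose an isomorphism $y_E\cong x_E$. It turns the descent datum of $y$
along $\Spec E\to\Spec F$ into an automorphism of $x_{E\otimes_FE}$. Since
$\cX$ is a stack, this automorphism determines $y$ up to isomorphism. The
ring $E\otimes_FE$ is a product of at most $n$ fields, and $x$ has at most
$n$ automorphisms over each of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) Let $S$ be the set to be counted. By Northcott's theorem (Lemma
\ref{lem:northcott}), $\pi(S)$ has $O(q^{(N+1)a})$ elements. Fix $x\in S$.
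By Proposition \ref{prop:key}, every $y\in S$ with $\pi(y)=\pi(x)$ becomes
isomorphic to $x$ over a field $E\subset F^{\sep}$ with $[E:F]\le n$ and
$\delta(E/F)\le2b$. By Hermite's theorem (Lemma \ref{lem:hermite}), there
are $O(q^{2n^3b})$ such fields. By Lemma \ref{lem:descent}, each accounts
for at most $n^n$ elements $y$. These bounds do not depend on $x$, and
their product gives (1).

(2) The set grows with $B$, so we may assume $B\ge1$. Both $h$ and $\delta$
are non-negative. By \eqref{eq:height}, the inequality
$H_{\cL,c}(x)\le B$ therefore implies
\[
h(\pi(x))\le r\log_qB+O(1)
\quad\text{and}\quad
\delta(x)\le\epsilon^{-1}\log_qB+O(1).
\]
Now apply (1).\qed

\begin{rem}
The stack need not be isotrivial for (1). The same proof applies to a
separated DM stack of finite type over $C$ whose generic fiber has a
projective coarse moduli space $X\subset\PP^N_F$. One takes all points and
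isomorphisms over $C$.
\end{rem}

\begin{rem}
The local bound in the proof of Proposition \ref{prop:key} involves both
points, whereas the one in \cite[Corollary 5.5]{DY2} involves only the
varying point. The torsor considered there is $\Iso(x,y)$, where $x$ is the
base point that neutralizes the gerbe and $y$ varies. A term for $x$ is
needed in general, however $x$ is chosen.

Indeed, let $p\ne2$, let $F=k(s)$ and let $\cX$ be the weighted projective
stack $\mathcal{P}(2,2)$. The points over $(1:s)\in\PP^1(F)$ are
$x_u=(u,us)$ with $u\in F^*$. Such a point is integral over $K_v$ exactly
when $m_v:=\min\{v(u),v(us)\}$ is even. Since $\sum_vm_v\deg v=-1$, some
$m_v$ is odd. If $t\in F$ is a uniformizer at this $v$, then $x_{ut}$ is
integral over $K_v$, but $\Iso(x_u,x_{ut})=\Spec F(\sqrt t)$ is ramified at
$v$. The extra term is constant on each fiber of $\pi$, so adding it does
not affect the finiteness statement of \cite{DY2}.
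\end{rem}

\appendix

\section{The theorems of Northcott and Hermite}

Both finiteness statements below are classical, and so is the method of
looking for coordinates or generators with small poles. For Hermite's
theorem over function fields, see \cite{Rosen}; for small generators of
function fields, see \cite{Widmer}.

Fix a closed point $P\in C$ and put $V_m:=H^0(C,\cO_C(mP))\subset F$. Since
$V_{-1}=0$ and $V_m/V_{m-1}$ embeds into the residue field of $P$, we have
\[
\#V_m\le q^{(m+1)\deg P}\qquad(m\ge0).
\]

\begin{lem}[Northcott]\label{lem:northcott}
For $a\ge0$, there are $O(q^{(N+1)a})$ points $z\in\PP^N(F)$ with
$h(z)\le a$. The implied constant depends only on $F$ and $N$.
\end{lem}

\begin{proof}
Let $m$ be the least integer with $m\deg P\ge a+g$. The line bundle
$\cO_C(mP)\otimes z^*\cO(-1)$ has degree at least $g$, so it has a nonzero
section by the Riemann--Roch theorem. Thus $z^*\cO(1)$ embeds into
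$\cO_C(mP)$, and $z$ has homogeneous coordinates in $V_m$. Finally,
$\#V_m=O(q^a)$.
\end{proof}

\begin{lem}[Hermite]\label{lem:hermite}
For $b\ge0$, there are $O(q^{n^3b})$ extensions $E\subset F^{\sep}$ of $F$
with $[E:F]\le n$ and $\delta(E/F)\le b$. The implied constant depends only
on $F$ and $n$.
\end{lem}

\begin{proof}
Let $m$ be the least integer with $(m-1)\deg P\ge2g+b$. Let
$f\colon C_E\to C$ be the normalization of $C$ in $E$. The curve $C_E$ is
smooth, projective and integral over $k$, though perhaps not geometrically
connected. The sheaf $\cV:=f_*f^*\cO_C(mP)$ is a vector bundle on $C$ with
generic fiber $E$. By the Riemann--Hurwitz formula,
\[
\deg\omega_{C_E}=[E:F]\bigl(2g-2+\delta(E/F)\bigr)<\deg f^*\cO_C((m-1)P).
\]
Serre duality on $C_E$ gives $H^1(C,\cV(-P))=0$. Hence $H^0(C,\cV)$
surjects onto the fiber of $\cV$ at $P$. By Nakayama's lemma, it generates
the stalk $\cV_P$, and so it contains an $F$-basis of $E$.

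An element of $H^0(C,\cV)\subset E$ has poles bounded by $f^*(mP)$. The
coefficients of its characteristic polynomial over $F$ are elementary
symmetric functions of at most $n$ conjugates, up to sign, so they lie in
$V_{nm}$. Let $\Sigma\subset F^{\sep}$ be the set of roots of monic
polynomials of degree $n$ with coefficients in $V_{nm}$. Multiplying
characteristic polynomials by a power of the variable, we see that
$H^0(C,\cV)\subset\Sigma$. The set $\Sigma$ does not depend on $E$, and
\[
\#\Sigma\le n\,(\#V_{nm})^n=O(q^{n^2b}).
\]
Each $E$ is spanned over $F$ by an $n$-tuple of elements of $\Sigma$, so
there are at most $(\#\Sigma)^n=O(q^{n^3b})$ such fields.
\end{proof}

\end{document}
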